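# Kinetic theory of one-dimensional homogeneous long-range interacting mixtures at order $1/N^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional homogeneous system of $N$ identical particles with long-range interactions is frozen at order $1/N$, and relaxes only through three-body correlations. A mixture does evolve at order $1/N$, but it stalls on a non-thermal state, because the Balescu–Lenard equation conserves its mass-weighted velocity distribution. We derive the closed kinetic equation that takes over at order $1/N^2$. It holds for any number of species, any masses and any smooth pair potentials, and it includes collective effects in full. We establish its conservation laws and its $H$-theorem, and show that its only steady states are Boltzmann distributions with a common temperature. We also classify the mixtures for which it vanishes: their interactions must be local and proportional to the product of the masses. Equipartition therefore generically requires of order $N^2$ dynamical times. For hot systems of identical particles we recover the equation of Fouvry, Chavanis and Pichon. Finally, we extend the theory to strongly magnetised plasmas in three dimensions.

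## I. Introduction

Systems with long-range interactions approach equilibrium in stages [1]. The mean field first brings them to a quasistationary state within a few dynamical times $t_{\rm d}$ [2]. That state then drifts under the fluctuations due to the finite number $N$ of particles. The drift is normally governed by the Balescu–Lenard equation [3], and takes a time of order $Nt_{\rm d}$.

One-dimensional homogeneous systems of identical particles are an exception. Two particles resonate only if they have the same velocity, and the Balescu–Lenard term vanishes [4]. This is known as kinetic blocking. Simulations showed early on that relaxation then takes a time of order $N^2t_{\rm d}$ [5]. An explicit three-body collision term was obtained for the Hamiltonian Mean Field model by Fouvry, Bar-Or and Chavanis [6], and for an arbitrary potential by Fouvry, Chavanis and Pichon [7]. It was later extended to inhomogeneous systems [8], where it can itself vanish for special interactions [9]. These works treat identical particles and neglect collective effects.

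Many systems of interest contain several species, for instance stars of different masses, or electrons and ions. Their Balescu–Lenard term does not vanish. However, as noted by Chavanis, Vatteville and Bouchet [10] (see also [11]), it has infinitely many non-thermal steady states, of the form $F_a\propto F_b^{\,m_a/m_b}$. Related prethermal states occur in coupled one-dimensional quantum gases [12], and Ref. [13] develops a correlation hierarchy for such nearly integrable gases. We know of no kinetic equation describing how a long-range mixture leaves these states.

Such an equation cannot be obtained by adding species labels to that of Ref. [7]. The collision integral of Ref. [7] has a fourth-order resonant denominator. This is compensated by a numerator that vanishes when the three velocities coincide, and the numerator does not do so for a generic mixture. In addition, the Balescu–Lenard operator acting on the $1/N$ correction to each distribution function (DF) contributes at the same order as three-body correlations.

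In the present paper we overcome both difficulties. We identify the quantities that two-body correlations cannot change, and we derive their evolution at order $1/N^2$. The result, Eq. (11), allows for arbitrary masses and an independent potential for each pair of species. It makes no assumption on the temperature beyond linear stability.

The derivation is short enough to be done by hand, and combines three known ideas. We construct quasi-invariants from a generating function modelled on that of the Benney equations [14]. We compute their drift in a generalised Gibbs ensemble, as in Zubarev's method [15] and in the theory of weakly broken integrability [16]. We evaluate that drift with Rostoker's dressed particles [17]. As in Refs. [6–8], the result rests on a formal expansion in $1/N$ and on Bogoliubov's ansatz. It is not a mathematical theorem on Newton's equations at times of order $N^2t_{\rm d}$.

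Section II presents the kinetic equation, which is derived in Appendix A. Section III gives its conservation laws and $H$-theorem, and Section IV its steady states. Section V shows that the collision integral is finite. Section VI treats particular systems, and Section VII concludes.

## II. The kinetic equation

We consider $N$ particles on a circle, with angles $\theta_i$ and velocities $v_i$. Particle $i$ belongs to a species $a_i$, of mass $m_{a_i}$, and there are finitely many species. The Hamiltonian is

$$
H=\sum_i \tfrac12 m_{a_i}v_i^2+\mu\sum_{i<j}U^{a_ia_j}(\theta_i-\theta_j),\qquad
U^{ab}(\theta)=\sum_{k\neq0}U^{ab}_k\,e^{ik\theta},
\tag{1}
$$

with $\mu=1/N$. The potentials are smooth and even, so that $U_k=U_{-k}$ is a real symmetric matrix in the species indices. We assume that the $U_k$ are not all zero. We also assume that the mixture is connected, meaning that it does not split into two groups of species that ignore each other.

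Species $a$ has the DF $F_a(v,t)$, normalised by $\int d\theta\,dv\,F_a=x_a$, where $x_a>0$ is its number fraction. The DFs are positive, smooth and rapidly decreasing. For a complex phase velocity $z$, the dielectric matrix is

$$
\varepsilon_k(z)=\mathbb 1-2\pi\,\chi(z)\,U_k,\qquad
\chi_a(z)=\frac1{m_a}\int dv\,\frac{F_a'(v)}{v-z},
\tag{2}
$$

where $\chi$ is the diagonal matrix with entries $\chi_a$. We assume linear stability throughout, that is, $\det\varepsilon_k(z)\neq0$ for ${\rm Im}\,z\geq0$ and all $k\ne0$.

At order $1/N$, the DFs obey the multi-species Balescu–Lenard equation (see Refs. [10, 11] and Appendix B),

$$
m_a\frac{\partial F_a}{\partial t}=\mu\frac{\partial}{\partial v}\sum_bD_{ab}\,F_aF_b\,(g_a-g_b),
\tag{3}
$$

where $g_a=F_a'/(m_aF_a)$ and $D_{ab}(v)=2\pi^2\sum_k|k|\,\big|[U_k\varepsilon_k^{-1}(v+i0)]_{ab}\big|^2$. The matrix $D_{ab}$ is symmetric. Hence Eq. (3) conserves, at every velocity, the mass profile

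$$
M(v)=\sum_am_aF_a(v).
\tag{4}
$$

It also increases the entropy $S=-2\pi\sum_a\int dv\,F_a\ln F_a$, at the rate

$$
\frac{dS}{dt}=\pi\mu\sum_{a,b}\int dv\,D_{ab}F_aF_b\,(g_a-g_b)^2 .
\tag{5}
$$

The coefficients $D_{ab}(v)$ connect all the species at every $v$. Indeed, if the matrices $W_k=2\pi U_k\varepsilon_k^{-1}$ had a common block-diagonal form, so would the matrices $2\pi U_k=(\mathbb 1+W_k\chi)^{-1}W_k$. Entropy production therefore stops only when all the $g_a$ equal one function, $-\psi'(v)$. The DFs then read

$$
F_a(v)=e^{\alpha_a-m_a\psi(v)},
\tag{6}
$$

with constants $\alpha_a$. We call these the blocked states. Appendix C shows that there is exactly one blocked state with given $M(v)$ and $x_a$. It is the end point of the first stage of relaxation. To describe the second stage, it is thus enough to find an equation for $M$.

That equation involves triples $\mathbf k=(k_1,k_2,k_3)$ of non-zero integers with zero sum. The bare three-body amplitude is

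$$
\mathcal T_{abc}(\mathbf k)=\frac{k_1}{m_a}U^{ab}_{k_2}U^{ac}_{k_3}+\frac{k_2}{m_b}U^{ab}_{k_1}U^{bc}_{k_3}+\frac{k_3}{m_c}U^{ac}_{k_1}U^{bc}_{k_2}.
\tag{7}
$$

For three velocities $\mathbf v=(v_1,v_2,v_3)$, we set $z_j=v_j+i0\,{\rm sgn}\,k_j$ and $E_j=\varepsilon_{k_j}^{-1}(z_j)$. The dressed amplitude and the collision kernel are

$$
\mathcal A_{abc}=\sum_{a',b',c'}\mathcal T_{a'b'c'}\,[E_1]_{a'a}[E_2]_{b'b}[E_3]_{c'c},
\tag{8}
$$

$$
\mathcal K_{\mathbf k}(\mathbf v)=\sum_{a,b,c}|\mathcal A_{abc}|^2\,F_a(v_1)F_b(v_2)F_c(v_3).
\tag{9}
$$

We parametrise the resonance $\mathbf k\cdot\mathbf v=0$ by

$$
\mathbf v=(v,\;v-k_3s,\;v+k_2s),\qquad d\mathbf v\,\delta_{\rm D}(\mathbf k\cdot\mathbf v)=dv\,ds .
\tag{10}
$$

Finally, $h[\mathbf v]=\sum_j h(v_j)/\prod_{l\neq j}(v_j-v_l)$ denotes the second divided difference of a function $h$. It is smooth and symmetric, and equals $h''(v)/2$ when the three velocities coincide.

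With these definitions, the kinetic equation is

$$
\boxed{\;\frac{\partial M(v)}{\partial t}=2\pi^3\mu^2\,\frac{\partial}{\partial v}\int\frac{ds}{s^2}\sum_{\mathbf k}\frac{\mathcal K_{\mathbf k}(\mathbf v)}{k_2k_3}\;\psi'[\mathbf v]\;}
\tag{11}
$$

where, at each time, $F_a$ and $\psi$ are those of the blocked state with mass profile $M$.

Equation (11) is our main result. Although the mixture is described by several DFs, its slow evolution reduces to one scalar equation. The species are coupled through the amplitude $\mathcal A$, and also through the constraint (6), which two-body correlations enforce on the much shorter timescale $Nt_{\rm d}$.

The derivation has three steps.

1. For each function $\varphi(v)$, we add a term quadratic in the fluctuations to $\int d\theta\,dv\,\varphi M$. The time derivative of the sum is exactly cubic in the fluctuations.
2. Liouville's theorem gives the mean drift of this quasi-invariant as the time integral of a correlation function.
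3. At leading order in $1/N$, that correlation is a Gaussian average. Its resonant part is given by Eq. (8).

## III. Properties

### A. Conservation laws

The derivation yields Eq. (11) in the weak form

$$
\frac{d}{dt}\int dv\,\varphi M=\mu^2\,\mathcal D(\varphi,\psi),\qquad
\mathcal D(\varphi,\psi)=\frac{2\pi^3}{3}\sum_{\mathbf k}\int dv\,ds\;\mathcal K_{\mathbf k}(\mathbf v)\,\varphi'[\mathbf v]\,\psi'[\mathbf v].
\tag{12}
$$

We show in Section V that the two forms are equivalent. The divided difference $\varphi'[\mathbf v]$ vanishes for $\varphi=1$, $v$ and $v^2/2$. The total mass, momentum and kinetic energy are therefore conserved. The fractions $x_a$ are fixed by construction.

### B. $H$-theorem

Inserting Eq. (6) in the time derivative of the entropy gives

$$
\frac{dS}{dt}=2\pi\int dv\,\psi\,\frac{\partial M}{\partial t}-\sum_a\alpha_a\frac{dx_a}{dt}
=2\pi\mu^2\,\mathcal D(\psi,\psi)\geq0,
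\tag{13}
$$

since $\mathcal K_{\mathbf k}\geq0$. The same entropy thus increases during both stages of the relaxation.

### C. Timescales

Suppose that the masses are of order $m$, the velocity dispersions of order $\sigma=1/t_{\rm d}$, and the potentials of order $Gm\sigma^2$. In the hot limit $G\ll1$, Eqs. (3) and (11) act on the respective timescales

$$
t_1\sim \frac{N}{G^2}\,t_{\rm d},\qquad t_2\sim \frac{N^2}{G^4}\,t_{\rm d}.
\tag{14}
$$

For $G\sim1$, the dielectric matrices change the prefactors but not the powers of $N$.

## IV. Steady states

### A. Boltzmann distribution

If $\psi=\beta(v-v_0)^2/2$, then $\psi'[\mathbf v]=0$ and the flux in Eq. (11) vanishes. By Eq. (6), all species are then Maxwellian, with the same mean velocity $v_0$ and the same temperature $1/\beta$.

### B. Constraint from the $H$-theorem

The matrices $E_j$ in Eq. (8) are invertible, and the DFs are positive. Consequently, $\mathcal K_{\mathbf k}(\mathbf v)>0$ for all $\mathbf v$ if $\mathcal T(\mathbf k)\neq0$, while $\mathcal K_{\mathbf k}\equiv0$ if $\mathcal T(\mathbf k)=0$. Collective effects can neither open nor close a three-body resonance.

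Suppose that $\mathcal T(\mathbf k)\neq0$ for one triple. In a steady state, Eq. (13) then requires $\psi'[\mathbf v]=0$ for all $v$ and $s$. Taking $s=0$ gives $\psi'''=0$. The Boltzmann distributions are therefore the only steady states.

### C. Constraint from the interaction potentials

It remains to find the mixtures for which $\mathcal T$ vanishes identically. This is an algebraic question, and in this subsection we do not require the potentials to be smooth. Writing $U^{ab}_k=m_am_b\,u_{ab}(k)$, the condition becomes

$$
k_1u_{ab}(k_2)u_{ac}(k_3)+k_2u_{ab}(k_1)u_{bc}(k_3)+k_3u_{ac}(k_1)u_{bc}(k_2)=0 .
\tag{15}
$$

The case $a=b=c$ was solved in Sec. IV C of Ref. [7]. The coefficient $u_{aa}(k)$ must equal a constant $\gamma_a$, possibly zero, on the non-zero multiples of an integer $p_a$, and must vanish elsewhere.

Next, let $a$ and $c$ be distinct species that interact, and take $b=a$.

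- The choice $k_1=k_2=k$ gives $u_{ac}(k)^2=u_{aa}(k)\,u_{ac}(2k)$. Hence $\gamma_a\neq0$, and $u_{ac}$ is supported on the multiples of $p_a$.
- On these multiples, Eq. (15) reads $\gamma_au_{ac}(k_1+k_2)=u_{ac}(k_1)u_{ac}(k_2)$. Therefore $u_{ac}(jp_a)=\gamma_a\,\xi_{ac}^{\,j}$ for $j>0$, with $\xi_{ac}\neq0$.
- The choice $(k_1,k_2)=(2p_a,-p_a)$ gives $\xi_{ac}^2=1$.

Exchanging $a$ and $c$ shows that $p_a=p_c$ and $\gamma_a=\gamma_c$. Since the mixture is connected, all species share the same $p$ and $\gamma$.

Finally, let $a$ interact with two other species $b$ and $c$. The triple $\mathbf k=(-2p,p,p)$ gives $u_{bc}(p)=\gamma\,\xi_{ab}\xi_{ac}$. All pairs of species therefore interact, and $\xi_{ab}=\sigma_a\sigma_b$ for some signs $\sigma_a$. We arrive at

$$
U^{ab}_k=
\begin{cases}
\gamma\,m_am_b\,(\sigma_a\sigma_b)^{k/p}&\text{if $k$ is a non-zero multiple of $p$,}\\
0&\text{otherwise.}
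\end{cases}
\tag{16}
$$

Conversely, these coefficients satisfy Eq. (15). Either its three terms all vanish, or they have a common factor multiplying $k_1+k_2+k_3=0$.

Up to a constant, the potentials (16) are periodic arrays of Dirac deltas. Their strength is proportional to $m_am_b$, and the species with $\sigma_a=-1$ are displaced by half a period. Their Fourier coefficients do not decay, so no mixture with smooth interactions is blocked at order $1/N^2$. Moreover, locality is no longer enough to cancel the amplitude, as it is for identical particles. The strengths must also be proportional to the product of the masses.

## V. Well-posedness

We now check that the factor $1/s^2$ in Eq. (11) causes no divergence. Let

$$
R(v,s)=\sum_{\mathbf k}\frac{\mathcal K_{\mathbf k}(\mathbf v)\,\psi'[\mathbf v]}{k_2k_3}.
\tag{17}
$$

Each product of two potentials in Eq. (7) contains a wavenumber of size at least $\frac12\max_j|k_j|$. By stability, the $E_j$ and their derivatives are bounded. The sum (17) therefore converges rapidly and is smooth. It decays at large $|s|$ because the DFs do.

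The kernel $\mathcal K_{\mathbf k}(\mathbf v)$ is invariant under permutations of the pairs $(k_j,v_j)$. At $s=0$ the three velocities coincide, so the numerator in Eq. (17) is symmetric in $\mathbf k$. Since

$$
\frac1{k_2k_3}+\frac1{k_3k_1}+\frac1{k_1k_2}=\frac{k_1+k_2+k_3}{k_1k_2k_3}=0,
$$

we find $R(v,0)=0$. In addition, the map $(\mathbf k,s)\to(-\mathbf k,-s)$ leaves $\mathbf v$ unchanged and sends $\mathcal A$ to $-\mathcal A^*$. Hence $R$ is even in $s$, and $R=O(s^2)$. Once the sum over $\mathbf k$ is performed, Eq. (11) is an ordinary integral, with no principal value.

To relate Eqs. (11) and (12), we note that on resonance

$$
\varphi'[\mathbf v]=-\frac{\sum_jk_j\,\varphi'(v_j)}{s^2\,k_1k_2k_3}.
\tag{18}
$$

We restrict Eq. (12) to $|s|>\eta$, a domain that is invariant under permutations. The three terms of Eq. (18) then contribute equally. Letting $\eta\to0$ gives $\mathcal D=-2\pi^3\int dv\,\varphi'(v)\int ds\,R/s^2$, and an integration by parts yields Eq. (11).

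## VI. Applications

### A. Hot systems of identical particles

For one species of unit mass and $E_j\to1$, we have $M=F$, $\psi'=-F'/F$ and $\mathcal A=\mathcal T$. Using Eqs. (10) and (18), with $s=(v-v_2)/k_3$, Eq. (11) becomes

$$
\frac{\partial F}{\partial t}=2\pi^3\mu^2\frac{\partial}{\partial v}\sum_{\mathbf k}\frac{k_3^2\,\mathcal T^2}{k_1k_2^2}\int\frac{dv_2\,dv_3}{(v-v_2)^4}\,\delta_{\rm D}(\mathbf k\cdot\mathbf v)\;\mathbf k\cdot\frac{\partial}{\partial\mathbf v}\big[F(v)F(v_2)F(v_3)\big].
\tag{19}
$$

After the relabelling $\mathbf k\to(k_1+k_2,-k_1,-k_2)$, $\mathcal T^2$ is the coupling factor $\mathcal U(k_1,k_2)$ of Ref. [7]. Equation (19) is then Eq. (4) of that paper, prefactor included. That equation was obtained from the BBGKY hierarchy by computer algebra and was compared with $N$-body simulations, so the agreement is an independent check of our method.

### B. Gravitating and charged mixtures

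Let $U^{ab}_k=q_aq_b\,\hat U_k$, and let $\lambda_a=q_a/m_a$ be the charge-to-mass ratio. Then

$$
[E_j]_{ea}=\delta_{ea}+\frac{2\pi\hat U_{k_j}\,q_eq_a\,\chi_e(z_j)}{\epsilon_j},\qquad
\epsilon_j=1-2\pi\hat U_{k_j}\sum_eq_e^2\chi_e(z_j).
$$

With $(a_1,a_2,a_3)=(a,b,c)$, Eq. (8) becomes

$$
\mathcal A_{abc}=q_aq_bq_c\prod_{j}\frac{\hat U_{k_j}}{\epsilon_j}\;\sum_{j}k_j\Big[\frac{\lambda_{a_j}}{\hat U_{k_j}}+2\pi\sum_eq_e^2\,(\lambda_e-\lambda_{a_j})\,\chi_e(z_j)\Big],
\tag{20}
$$

where each $1/\hat U_{k_j}$ is understood to cancel against the prefactor. The second term in the bracket is a collective three-body coupling that exists only in mixtures. It arises because the polarisation cloud of a particle does not accelerate like the particle itself.

For gravitating particles, $q_a=m_a$ and this term is absent. With $M_2=\sum_am_a^2F_a$, we obtain

$$
\mathcal K_{\mathbf k}=\big(k_1\hat U_{k_2}\hat U_{k_3}+\text{cyclic}\big)^2\prod_j\frac{M_2(v_j)}{|\epsilon_j|^2},\qquad \psi'=-\frac{M'}{M_2}.
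\tag{21}
$$

Here $\epsilon_j$ depends on $M$ alone. The first stage of relaxation therefore cannot make such a system unstable.

### C. Equipartition and heat current

Suppose that all species initially share the same Gaussian velocity distribution. For identical particles this would already be the equilibrium. For a mixture, the kurtosis of $M$ stays equal to $3$ throughout the first stage. Its equilibrium value is $3\,\overline m\;\overline{m^{-1}}$, where an overline denotes an average with weights $x_a$. This exceeds $3$ as soon as two masses differ. Equipartition is thus completed only on the timescale $t_2$.

Equation (12) also gives explicit rates. We perturb the equilibrium by taking $\psi=\beta v^2/2+\eta\varphi$, with $\varphi=v^3/3-v/(\beta\overline m)$. To first order in $\eta$, this leaves the fractions, the momentum and the energy unchanged. It creates a heat current

$$
\int dv\,\varphi M=-\frac{\eta}{2\pi\beta^3}\Big(\frac53\,\overline{m^{-1}}-\frac1{\overline m}\Big).
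$$

Since $\varphi'[\mathbf v]=1$, the integrals in Eq. (12) are Gaussian in the hot limit. The current initially decays at the rate

$$
\nu=\frac{\mu^2\beta^{7/2}\sqrt{\pi/2}}{6\big(\frac53\overline{m^{-1}}-1/\overline m\big)}\;\sum_{\mathbf k}\sum_{a,b,c}\frac{x_ax_bx_c\,\mathcal T_{abc}(\mathbf k)^2}{\sqrt{k_1^2/m_a+k_2^2/m_b+k_3^2/m_c}} .
\tag{22}
$$

### D. Strongly magnetised plasmas

In a very strong magnetic field, particles move along field lines but interact across them. The effect of such interactions on a test particle is studied in Ref. [18]. In the limit of an infinite field, the transverse position is frozen and acts as a continuous species label.

We take the system to be periodic and uniform in $d$ dimensions, and expand the potentials on wavevectors $\mathbf p=(k,\mathbf p_\perp)$. Harmonics with $k=0$ exert no parallel force and are dropped. Appendices A and B use only three facts about the harmonics: $U_{\mathbf p}=U_{-\mathbf p}$ is symmetric, the wavevectors add up to zero, and $\partial_\theta$ acts as $ik$. The treatment of the zero mode in Appendix A 3 applies on each field line.

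Equation (11) therefore holds for the parallel velocities, with the following changes:

- $U_{k_j}$ becomes $U_{\mathbf p_j}$, and the sum runs over $\mathbf p_1+\mathbf p_2+\mathbf p_3=0$ with all $k_j\neq0$.
- The factor $2\pi$ becomes $(2\pi)^d$ in Eqs. (2) and (20), and the DFs are normalised over the $d$-dimensional box.
- The prefactor $2\pi^3$ becomes $\frac\pi2(2\pi)^{2d}$.

Let us examine $\mathcal D$ in three dimensions when the softening is removed, so that $\hat U_{\mathbf p}\propto1/|\mathbf p|^2$. We order the wavevectors as $|\mathbf p_1|\le|\mathbf p_2|\le|\mathbf p_3|$. The velocity integral in Eq. (12) is $O(1/|k_2|)$, because $v_3-v_1=k_2s$.

If all the $\lambda_a$ are equal, the sum over $j$ in Eq. (20) is proportional to

$$
\sum_jk_j|\mathbf p_j|^2=k_1\big(|\mathbf p_1|^2-|\mathbf p_3|^2\big)+k_2\big(|\mathbf p_2|^2-|\mathbf p_3|^2\big),
$$

whose modulus is at most $3|\mathbf p_1||\mathbf p_3|^2$. Hence $\mathcal A=O(|\mathbf p_1|^{-1}|\mathbf p_2|^{-2})$. Summing over $\mathbf p_1$ leaves $\sum_{\mathbf p_2}|k_2|^{-1}|\mathbf p_2|^{-3}$, which converges. The three-body rate of a one-component plasma thus has no Coulomb logarithm.

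If instead $\lambda_b\neq\lambda_c$, the terms with $\mathbf p_1$ fixed and $k_2$ large behave as $(\lambda_b-\lambda_c)^2|k_2|/|\mathbf p_2|^4$. Their sum diverges logarithmically. An electron–ion plasma therefore does have a Coulomb logarithm at this order. It comes from close pairs whose members are accelerated differently by the field of a distant third particle.

## VII. Conclusions

We have obtained the kinetic equation that governs the final relaxation of a stable one-dimensional homogeneous mixture. Two-body correlations first redistribute the species at fixed mass profile. Three-body correlations then change that profile according to Eq. (11), with increasing entropy, and the only states at which they can stop are Boltzmann distributions. The conclusion of Ref. [7] that long-range interactions are never blocked at order $1/N^2$ thus holds for all smooth mixtures, with collective effects included.

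We have not compared the theory with simulations. Equation (22) and the plateau of the kurtosis in Section VI C would provide simple tests. We have also not studied the existence of solutions of Eq. (11), nor the approach to marginal stability. Finally, it would be useful to treat mixtures of point vortices. There the orbital frequencies depend on the DFs, so that the quantities conserved at order $1/N$ themselves change with time.

## Appendix A: Deriving the kinetic equation

### 1. Quasi-invariants

We fix a stable blocked state $F$, and write the empirical DF of species $a$ as

$$
\mu\sum_{i\in a}\delta_{\rm D}(\theta-\theta_i)\,\delta_{\rm D}(v-v_i)=F_a(v)+f_a(\theta,v,t).
$$

Let $\rho_a=\int dv\,f_a$ and $\Phi=V\rho$, where $V$ multiplies the harmonic $k$ by the matrix $2\pi U_k$, with $U_0=0$. The exact equations of motion are

$$
\partial_tf_a+v\,\partial_\theta f_a=m_a^{-1}\,\partial_\theta\Phi_a\,\partial_v(F_a+f_a).
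\tag{A1}
$$

For non-real $z$, we define $r_a(\theta,z)=\int dv\,f_a/(v-z)$. Dividing Eq. (A1) by $v-z$ and integrating over $v$ gives

$$
\partial_tr+z\,\partial_\theta r+\varepsilon(z)\,\partial_\theta\rho=\mathcal N,\qquad
\mathcal N_a=m_a^{-1}\,\partial_\theta\Phi_a\,\partial_zr_a .
\tag{A2}
$$

The dressed potential $W(z)=V\varepsilon^{-1}(z)=(\mathbb 1-V\chi)^{-1}V$ is a symmetric matrix and is even in $k$. It is therefore symmetric for the bilinear pairing $(X,Y)=\sum_a\int d\theta\,X_aY_a$. Let $B(z)=\frac12(r,Wr)$. Using $(Wr,\partial_\theta r)=0$ and $W\varepsilon=V$, Eq. (A2) gives

$$
\frac{dB}{dt}=-(r,\partial_\theta\Phi)+(Wr,\mathcal N).
\tag{A3}
$$

For a smooth function $\varphi$ of at most polynomial growth, we introduce the jump functional

$$
J_\varphi[X]=\int du\,\varphi'(u)\,\frac{X(u+i0)-X(u-i0)}{2\pi i}.
\tag{A4}
$$

Taking divided differences of $J_\varphi[1/(v-z)]=\varphi'(v)$, we obtain

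$$
J_\varphi[1/P]=\varphi'[\mathbf v],\qquad P(z)=\prod_{j=1}^3(v_j-z).
\tag{A5}
$$

More generally, let $X$ have smooth boundary values $X_\pm$ with a rapidly decreasing jump. This is the case for $W$, $\chi$, $\chi'$ and their products. Then

$$
J_\varphi\Big[\frac{X}{v-z}\Big]=\frac{X_+(v)+X_-(v)}{2}\,\varphi'(v)+\mathcal P\!\int\frac{du}{2\pi i}\,\frac{\varphi'(u)\,[X_+(u)-X_-(u)]}{v-u}
$$

is smooth in $v$. Further factors $1/(v_j-z)$ produce its divided differences. All the velocity kernels below are therefore smooth.

Now consider $I_\varphi=\mu\sum_im_{a_i}\varphi(v_i)$, the empirical value of $\int d\theta\,dv\,\varphi M$. Newton's equations give

$$
\frac{dI_\varphi}{dt}=-\sum_a\int d\theta\,dv\,\varphi'f_a\,\partial_\theta\Phi_a=-J_\varphi[(r,\partial_\theta\Phi)].
\tag{A6}
$$

The masses cancel in this expression, which is why the mass profile is singled out. Combining Eqs. (A3) and (A6), we obtain the exact identity

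$$
Q_\varphi=I_\varphi-J_\varphi[B],\qquad
\frac{dQ_\varphi}{dt}=C_\varphi\equiv-J_\varphi[(Wr,\mathcal N)].
\tag{A7}
$$

Since $f=O(\mu^{1/2})$, the quantity $Q_\varphi$ differs from $I_\varphi$ by $O(\mu)$. Its time derivative is cubic in $f$.

### 2. Drift in a blocked ensemble

We represent the blocked state (6) by the $N$-body distribution

$$
P_N\propto e^{-Q_\psi/\mu}\propto e^{J_\psi[B]/\mu}\prod_iF_{a_i}(v_i).
\tag{A8}
$$

Appendix B shows that $F$ is a local maximum of the corresponding weight, and that this ensemble carries the stationary pair correlations of the Balescu–Lenard theory. As usual for a locally stable mean-field state, the ensemble is restricted to a neighbourhood of $F$, and exponentially small boundary terms are ignored.

The Poisson bracket of $P_N$ with $H$ is $-P_NC_\psi/\mu$. For any observable $X$, an integration by parts in phase space then gives $d\langle X(t)\rangle/dt=\langle X(t)\,C_\psi(0)\rangle/\mu$. We apply this to $X=C_\varphi$.

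The reflection $\theta_i\to-\theta_i$, at fixed velocities, reverses time. It preserves the $Q_\varphi$ and $P_N$, and changes the sign of $C_\varphi$. Hence $\langle C_\varphi(0)\rangle=0$, and $\langle C_\varphi(t)C_\psi(0)\rangle$ is even in $t$. It follows that

$$
\frac{d\langle Q_\varphi\rangle}{dt}=\frac1{2\mu}\int_{-t}^{t}dt'\,\langle C_\varphi(t')\,C_\psi(0)\rangle .
\tag{A9}
$$

No expansion in $1/N$ has been made so far.

### 3. Leading order in $1/N$

The correlation in Eq. (A9) contains six fluctuations, and is of order $\mu^3$. At that order, $f$ is Gaussian and follows the linearised dynamics [19]. By Appendix B, it can be written as

$$
f=f_0(v)+\sum_{k\neq0}\sum_a\int du\;\zeta_{a,k}(u)\,e^{ik(\theta-ut)}\,f^{(a,k,u)}(v),
\tag{A10}
$$

$$
\langle\zeta_{a,k}(u)\,\zeta_{b,k'}(u')\rangle=\frac{\mu}{2\pi}\,\delta_{ab}\,\delta_{k,-k'}\,\delta_{\rm D}(u-u')\,F_a(u).
\tag{A11}
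$$

Here $f^{(a,k,u)}$ is a dressed particle of species $a$ and velocity $u$. The zero mode $f_0$ is constant in time, centred, and independent of $\zeta$.

Since $U_0=0$, the zero mode enters $C_\varphi$ only through the factor $\partial_zr_a$. It multiplies $\int d\theta\,(Wr)_a\,\partial_\theta\Phi_a$. The linearised form of Eq. (A2) is $(\partial_t+z\partial_\theta)Wr=-\partial_\theta\Phi$, so that

$$
\int d\theta\,(Wr)_a\,\partial_\theta\Phi_a=-\frac12\frac{d}{dt}\int d\theta\,(Wr)_a^2 .
$$

This part of $C_\varphi$ is the time derivative of a stationary process. It is uncorrelated with the rest of $C_\varphi$, and its contribution to Eq. (A9) is a boundary term that vanishes as $t\to\infty$.

The rest of $C_\varphi$ involves three dressed particles $(a_j,k_j,v_j)$, with amplitudes $\zeta_j$, densities $\rho^{(j)}$ and potentials $\Phi^{(j)}$. For each of them, the linearised form of Eq. (A2) gives

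$$
r^{(j)}=\frac{\rho^{(j)}-\chi(z)\Phi^{(j)}}{v_j-z},\qquad Wr^{(j)}=\frac{\Phi^{(j)}}{v_j-z}.
\tag{A12}
$$

Symmetrising over the three particles, we obtain

$$
C_\varphi(t)=\frac{2\pi}{6}\sum_{\mathbf k}\sum_{a_1,a_2,a_3}\int d\mathbf v\;\zeta_1\zeta_2\zeta_3\,e^{-i\mathbf k\cdot\mathbf v\,t}\,\Gamma_\varphi,\qquad \Gamma_\varphi=-J_\varphi[\kappa],
\tag{A13}
$$

$$
\kappa(z)=\sum_{\rm perm}\sum_e\frac{ik_2}{m_e}\,\frac{\Phi^{(1)}_e\Phi^{(2)}_e}{v_1-z}\;\frac{\partial}{\partial z}\,\frac{\rho^{(3)}_e-\chi_e(z)\Phi^{(3)}_e}{v_3-z}.
\tag{A14}
$$

Two amplitudes within the same $C_\varphi$ cannot be contracted, since the third wavenumber would then vanish. The six remaining Wick contractions are equal, and give

$$
\langle C_\varphi(t)C_\psi(0)\rangle=\frac{\mu^3}{12\pi}\sum_{\mathbf k}\sum_{a,b,c}\int d\mathbf v\;F_a(v_1)F_b(v_2)F_c(v_3)\,e^{-i\mathbf k\cdot\mathbf v\,t}\,\Gamma_\varphi\Gamma_\psi^* .
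\tag{A15}
$$

The integrand is smooth, so this correlation decays rapidly in time. For $t\gg t_{\rm d}$, the time integral in Eq. (A9) replaces the exponential with $2\pi\delta_{\rm D}(\mathbf k\cdot\mathbf v)$.

### 4. Resonant amplitude

We only need $\kappa$ on resonance, where $\sum_jk_j(v_j-z)=0$ for every $z$. This implies

$$
\frac{k_2}{v_1-z}+\frac{k_1}{v_2-z}=-\frac{k_3\,(v_3-z)^2}{P(z)}.
$$

Pairing the permutations that exchange particles 1 and 2 in Eq. (A14), we find

$$
\kappa=-\frac{i}{P}\sum_e\frac1{m_e}\sum_{\rm cyclic}k_3\,\Phi^{(1)}_e\Phi^{(2)}_e\Big[\rho^{(3)}_e-\chi_e\Phi^{(3)}_e-(v_3-z)\,\chi_e'\,\Phi^{(3)}_e\Big].
\tag{A16}
$$

The terms in $\chi_e$ cancel because $\sum_jk_j=0$. Those in $\chi_e'$ cancel because $\sum_jk_j(v_j-z)=0$.

By Eq. (B1), $\rho^{(j)}$ is the column $a_j$ of $E_j$, and $\Phi^{(j)}=2\pi U_{k_j}\rho^{(j)}$. Comparing with Eqs. (7) and (8), the remaining term is $\kappa=-i(2\pi)^2\mathcal A_{abc}/P$. Equation (A5) then yields

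$$
\Gamma_\varphi=i\,(2\pi)^2\,\mathcal A_{abc}\,\varphi'[\mathbf v]\qquad\text{for }\mathbf k\cdot\mathbf v=0.
\tag{A17}
$$

### 5. Closure

Inserting Eqs. (A15) and (A17) in Eq. (A9) gives, at leading order and for $t\gg t_{\rm d}$,

$$
\frac{d\langle Q_\varphi\rangle}{dt}=\frac{(2\pi)^4\mu^2}{12}\sum_{\mathbf k}\int d\mathbf v\,\delta_{\rm D}(\mathbf k\cdot\mathbf v)\,\mathcal K_{\mathbf k}\,\varphi'[\mathbf v]\,\psi'[\mathbf v]=2\pi\mu^2\,\mathcal D(\varphi,\psi).
\tag{A18}
$$

We now apply Bogoliubov's ansatz. Initial correlations are assumed to phase mix, so that Eq. (A18) holds at all later times with the instantaneous blocked state.

This is consistent with the expansion. Departures from the family (6) are sourced at order $\mu^2$ and damped by Eq. (3) at a rate of order $\mu$, so they are formally $O(\mu)$. The Balescu–Lenard flux that they excite is of order $\mu^2$ for each species, but it cancels in $M$. They affect the right-hand side of Eq. (A18) only at higher order.

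Finally, $\langle Q_\varphi\rangle=2\pi\int dv\,\varphi M+O(\mu)$, and the correction is negligible over times of order $\mu^{-2}$. Equation (A18) is therefore Eq. (12).

## Appendix B: Linear response theory

The linearised form of Eq. (A1) has the solutions $e^{ik(\theta-ut)}f^{(a,k,u)}(v)$, with

$$
f^{(a,k,u)}_e(v)=\delta_{ea}\,\delta_{\rm D}(v-u)+\frac{\Phi_e\,F_e'(v)}{m_e\,(v-u-i0\,{\rm sgn}\,k)},\qquad
\rho_e=\big[\varepsilon_k^{-1}(u+i0\,{\rm sgn}\,k)\big]_{ea},
\tag{B1}
$$

and $\Phi=2\pi U_k\rho$. These are Rostoker's dressed particles [17].

In a superposition such as Eq. (A10), the second term of Eq. (B1) adds up to

$$
\frac{F_e'(v)}{m_e}\int_{-\infty}^tdt'\,\partial_\theta\Phi_e\big(\theta-v(t-t'),t'\big),
$$

which vanishes as $t\to-\infty$. Thus $\zeta$ describes the free-streaming asymptote of $f$ in the remote past. For a stable $F$, Landau damping ensures that every smooth perturbation has such an asymptote. The representation (A10) is therefore complete.

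In the ensemble (A8), small fluctuations have the Gaussian weight $e^{-\mathcal E/\mu}$, with

$$
\mathcal E=\frac12\sum_a\int d\theta\,dv\,\frac{f_a^2}{F_a}-J_\psi[B].
\tag{B2}
$$

In a blocked state, $F_a'/(m_aF_a)=-\psi'$ for every species. Under the linearised dynamics, the first term of Eq. (B2) then has the time derivative $-\sum_a\int d\theta\,dv\,\psi'f_a\,\partial_\theta\Phi_a$. By Eq. (A3), $J_\psi[B]$ has the same time derivative. Hence $\mathcal E$ is conserved.

We may therefore evaluate $\mathcal E$ as $t\to-\infty$. In that limit $J_\psi[B]$ vanishes by phase mixing, since its kernel is smooth. We are left with

$$
\mathcal E=\pi\sum_a\int\frac{dv}{F_a}\Big(f_{0,a}^2+\sum_{k\neq0}|\zeta_{a,k}|^2\Big).
\tag{B3}
$$

This quadratic form is positive, and it gives the covariance (A11).

The same representation gives Eq. (3) for general stable DFs. One inserts Eqs. (A10), (A11) and (B1) in $m_a\partial_tF_a=\partial_v\langle f_a\,\partial_\theta\Phi_a\rangle$, and uses ${\rm Im}\,[W_k(v+i0)]_{aa}=\pi\sum_b|[W_k]_{ab}|^2F_b'/m_b$.

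## Appendix C: Blocked states

We show that $M$ and the fractions $x_a$ determine a unique blocked state, by a standard convex duality argument. Let $n_a=x_a/2\pi$. We assume that $M>0$, that $\int dv\,M=\sum_am_an_a$, and that $\int dv\,M|\ln M|<\infty$.

For any $\alpha=(\alpha_a)$, the equation $\sum_am_ae^{\alpha_a-m_a\psi}=M(v)$ has a unique solution $\psi_\alpha(v)$, because its left-hand side decreases from $+\infty$ to $0$. We define

$$
\mathcal G(\alpha)=\int dv\Big[\sum_ae^{\alpha_a-m_a\psi_\alpha}+M\psi_\alpha\Big]-\sum_an_a\alpha_a .
\tag{C1}
$$

The bracket is stationary with respect to $\psi$ at $\psi_\alpha$, so that $\partial\mathcal G/\partial\alpha_a=\int dv\,F_a-n_a$. A critical point of $\mathcal G$ is therefore a blocked state with the required fractions.

The function $\mathcal G$ is invariant under the shift $\alpha_a\to\alpha_a+m_a\ell$, $\psi_\alpha\to\psi_\alpha+\ell$. We may thus impose $\max_a\alpha_a=0$. With $n_{\rm s}$ the number of species, this implies

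$$
\min_a\frac{\ln(m_a/M)}{m_a}\leq\psi_\alpha\leq\max_a\frac{\ln(n_{\rm s}m_a/M)}{m_a}.
$$

Hence $\mathcal G$ is finite, and $\mathcal G\geq\text{const}+\sum_an_a|\alpha_a|$. It therefore attains its minimum, which proves existence.

Let $F$ be such a blocked state, and let $\tilde F$ be any set of DFs with the same $M$ and $x_a$. Equation (6) gives $\sum_a\int dv\,(\tilde F_a-F_a)\ln F_a=0$. It follows that

$$
S[F]-S[\tilde F]=2\pi\sum_a\int dv\,\tilde F_a\ln\frac{\tilde F_a}{F_a}\geq0,
\tag{C2}
$$

with equality only if $\tilde F=F$. The blocked state is thus the unique maximum of the entropy at fixed mass profile and fractions.
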